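# Fixed-Parameter Tractability of Hedge Cut with Overlapping Hedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Hedge Cut, the edges of a graph are grouped into hedges, and the task is to disconnect the graph by deleting at most $\ell$ hedges. Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh [SODA 2025] proved that the problem is fixed-parameter tractable when the hedges are disjoint. Disjointness was at first thought to be without loss of generality, but it is not, and the known algorithms depend on it. We determine the parameterized complexity of the problem without this assumption. If every edge lies in at most $d$ hedges, then Hedge Cut can be solved in time $(d+\varepsilon)^\ell$ times a polynomial, for every $\varepsilon>0$. Under the Strong Exponential Time Hypothesis, the base $d$ is optimal for every $d\ge2$. For hedges made of vertices we obtain the optimal base $2$. The algorithm extends to Hedge $k$-Cut and to estimating unreliability, and we also give a deterministic fixed-parameter algorithm for Hedge Cut. The main tool is a new bound on the probability that random failures of overlapping hedges disconnect a graph.

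## 1 Introduction

Consider a graph $G$ on $n$ vertices, possibly with parallel edges, together with a family of edge sets called *hedges*. Deleting a hedge deletes all of its edges. Hedge Cut asks whether $G$ can be disconnected by deleting at most $\ell$ hedges, and Hedge $k$-Cut asks for at least $k$ components. In network survivability a hedge is a shared risk group, that is, the set of links that depend on one resource [CDP+07, CPRV16]. A link usually depends on several resources, so hedges overlap. The *overlap* of $G$ is the largest number of hedges that contain a common edge.

The algorithmic theory of the problem has been developed for overlap one. Ghaffari, Karger, and Panigrahi [GKP17] gave a quasipolynomial-time algorithm, which Chandrasekaran, Xu, and Yu [CXY21] extended to Hedge $k$-Cut. Jaffke et al. [JLM+23] ruled out polynomial time under the Exponential Time Hypothesis. Fomin et al. [FGK+25] then showed that the problem is fixed-parameter tractable (FPT) in $\ell$.

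It is remarked in [GKP17] that overlaps can be removed by replacing an edge with a path that has one edge for each of its hedges. Xu and Faragó [XF19] pointed out that this fails, because two hedges then suffice to cut off an inner vertex of the path. Overlaps in fact change the nature of the problem. On two vertices, Hedge Cut with overlap $d$ is exactly $d$-Hitting Set. So it is NP-hard for $d=2$, and W[2]-hard when $d$ is unbounded (see also [Far06]). To our knowledge, it was open for every $d\ge2$ whether the problem is FPT. Our main result answers this question. We write $|G|$ for the size of the input.

**Theorem 1.** *For every fixed $d\ge1$, Hedge $k$-Cut with overlap at most $d$ has a randomized algorithm with one-sided error and running time*
$$d^\ell\cdot\binom{O(k\log n)+\ell}{\ell}\cdot n^{O(k)}\cdot|G|^{O(1)}.$$
*When $d$ is part of the input, the running time is $(2d)^{O(\ell)}n^{O(k)}|G|^{O(1)}$.*

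For fixed $d$ and $\varepsilon>0$, the first bound is at most $(d+\varepsilon)^\ell n^{O(k)}|G|^{O(1)}$. For $d=1$ it is the main theorem of [FGK+25]. The second bound shows that Hedge Cut is FPT in $\ell+d$. Both come from a combinatorial inequality.

**Theorem 2.** *Fix $d$, and let $G$ have overlap at most $d$. Suppose that at least $\ell$ hedges must be deleted to obtain $k$ components. If every hedge fails independently with probability $p$, then at least $k$ components arise with probability at most*
$$d^\ell\cdot\binom{O(k\log n)+\ell}{\ell}\cdot n^{O(k)}\cdot p^\ell .$$
*The number of solutions of size $\ell$ is at most the coefficient of $p^\ell$ in this expression.*

The factor $d^\ell$ is needed already for $\ell$ parallel edges, each in $d$ hedges of its own. The probability in Theorem 2 is the *unreliability* of $G$, and we can also approximate it.

**Theorem 3.** *Fix $d$, $k$, and $\gamma>0$. Given $G$ of overlap at most $d$ and a rational $p$, one can, with probability at least $2/3$, estimate the unreliability within a factor $1\pm\varepsilon$ in time $(d+\gamma)^{2\ell}\varepsilon^{-2}$ times a polynomial in the input size. Here $\ell$ is the size of an optimum solution.*

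In Vertex Hedge Cut, every vertex has a color, and we must delete at most $\ell$ color classes so that the remaining graph has at least two components. This generalizes vertex connectivity in the way that Hedge Cut generalizes edge connectivity.

**Theorem 4.** *For every $\varepsilon>0$, Vertex Hedge Cut has a randomized algorithm with one-sided error and running time $(2+\varepsilon)^\ell n^{O(1)}$.*

Derandomization was posed as an open problem for disjoint hedges in [FGK+25, CCWZ25]. Fixed-parameter tractability needs no randomness for any overlap, although the dependence on the parameter becomes much worse.

**Theorem 5.** *Hedge Cut with overlap $d$ has a deterministic algorithm with running time $f(\ell,d)\cdot|G|^{O(1)}$ for a computable function $f$.*

Finally, the bases in Theorems 1 and 4 cannot be improved.

**Theorem 6.** *Assume the (randomized) Strong Exponential Time Hypothesis, and let $d\ge2$ and $0<\varepsilon<1$. Then Hedge Cut with overlap $d$ has no $(d-\varepsilon)^\ell|G|^{O(1)}$ time algorithm, and Vertex Hedge Cut has no $(2-\varepsilon)^\ell n^{O(1)}$ time algorithm.*

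**Techniques.** The algorithms of [GKP17, CXY21, FGK+25] guess that a hedge is outside the solution and contract it. With overlaps, such a guess may allow no contraction at all, because each edge of the hedge may still be cut by another hedge. The number of vertices then no longer measures progress.

We move the difficulty from the algorithm to the analysis. The algorithm is the recursive scheme of Karger and Stein [KS96], in the form used by Karger [Kar17] for unreliability. It only asks whether a given set of hedges is a solution. Its running time is governed by Theorem 2, which we prove in two steps.

First, we study how the number of components after random failures changes with $p$, an approach that goes back to Lomonosov and Polesskii [LP72]. The new obstacle is that the edges leaving a component may each have failed for several reasons, so that restoring one hedge merges nothing. We show that this is atypical by an inequality for transversals of set families (Lemma 10). It implies that a high moment of the number of components decays at almost the optimal rate (Lemma 11).

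Second, we remove the word "almost" by a maximum principle, with that moment as the measure of progress (Lemma 12). This step adapts the distinction between large and small hedges from [GKP17, FGK+25]. A hedge now counts as large if it has a large influence on the moment. The algorithm never computes these influences.

**Related work.** Separating two given vertices is W[2]-hard even for disjoint hedges [FGK10]. The dependence of the exponent on $k$ is unavoidable unless FPT = W[1] [FGK+25], even on cactus graphs [WW26]. Xu and Faragó [XF19] propose merging hedges that overlap. This treats a different problem, in which deleting a hedge forces the deletion of the hedges that it meets.

For hypergraphs, Cen, Li, and Panigrahi [CLP24] proved the unreliability bound $n^2p^\ell$, and Zheng [Zhe26] gave a fully polynomial approximation scheme. Chandrasekaran et al. [CCWZ25] showed that keeping disjoint hedges with probability $20\log n/\ell$ preserves connectivity. Censor-Hillel et al. [CGG+17] proved the threshold $\sqrt{\log n/\ell}$ for sampling the vertices of an $\ell$-connected graph. For overlap $d$, Lemma 11 shows that probability $(20\log n/\ell)^{1/d}$ suffices. Our use of a dominating set in Section 4 follows Censor-Hillel, Ghaffari, and Kuhn [CGK14].

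## 2 Preliminaries

Logarithms are natural unless a base is shown. We write $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$, and $F-c=F\setminus\{c\}$. A *transversal* of a set family is a set that meets every member.

A *hedge graph* $G$ consists of a multigraph $(V,E)$ with $n$ vertices, a set $L$ of $m$ hedges, and, for each edge $e$, the set $L(e)\subseteq L$ of hedges containing it. We allow $L(e)=\emptyset$. For $F\subseteq L$, the graph $G-F$ keeps the edges $e$ with $L(e)\cap F=\emptyset$, and $N(F)$ is its number of components.

Fix $k\ge2$; we may assume $n\ge k$. We call $F$ a *$k$-cut-set* if $N(F)\ge k$. The minimum size of a $k$-cut-set is $\lambda(G)$, which is $\infty$ if there is none. The random set $L_p$ contains each hedge independently with probability $p$, and $u(G,p)=\Pr[N(L_p)\ge k]$.

Let $c\in L$. The hedge graph $G\setminus c$ is obtained by *deleting* $c$ together with its edges. The hedge graph $G/c$ is obtained by *protecting* $c$, which means erasing $c$ from $L$ and from every $L(e)$. Protection takes the place of contraction. A *minor* of $G$ results from a sequence of these operations. They do not increase the overlap, and
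$$\lambda(G\setminus c)\ge\lambda(G)-1,\qquad \lambda(G/c)\ge\lambda(G).$$

**Observation 7.** *Let $\phi$ be any function, and let $X(G,p)=\mathbb E\,\phi(N(L_p))$. Then for every $c\in L$,*
$$X(G,p)=p\,X(G\setminus c,p)+(1-p)X(G/c,p).\tag{1}$$
*Moreover, with $F=L_p$ and a prime denoting the derivative in $p$,*
$$pX'(G,p)=\sum_{c\in L}\big(X(G,p)-X(G/c,p)\big)=\mathbb E\sum_{c\in F}\big(\phi(N(F))-\phi(N(F-c))\big).\tag{2}$$

Identity (1) follows by conditioning on $c$. Identity (2) is the Margulis–Russo formula. It follows by giving each hedge its own probability and differentiating (1).

## 3 Algorithm

This section proves Theorems 1–3. They all follow from the next bound.

**Theorem 8.** *Let $G$ have overlap at most $d$, let $0\le\ell\le\lambda(G)$, and let $0<\delta\le1/5$. Put $\alpha=\lceil20\log(1/\delta)\rceil$. Then for all $p\in(0,1]$,*
$$u(G,p)\le B\,p^\ell,\qquad\text{where } B=n^{2k\alpha}\,(d/\delta)^{4\delta\ell}\,d^\ell .$$

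Taking $\delta=1/5$ gives $B=(2d)^{O(\ell)}n^{O(k)}$. For fixed $d$, a small constant $\delta$ gives $B\le(d+\varepsilon)^\ell n^{O(k)}$.

To obtain Theorem 2, take $\delta=\min\{1/5,\,k\log n/\ell\}$ and $s=\lceil k\log n\rceil$. Then $\delta\ell\le s$ and $1/\delta\le5(1+\ell/s)$, so for fixed $d$ we have $B\le d^\ell n^{O(k)}(1+\ell/s)^{O(s)}$. This has the required form, because $\binom{as+\ell}{\ell}\ge\big((1+\ell/s)/a\big)^{as}$ for every positive integer $a$. The number of $k$-cut-sets of size $\ell$ equals $\lim_{p\to0}u(G,p)/p^\ell$, so it is at most $B$.

We describe the algorithm in Section 3.1 and prove Theorem 8 in Section 3.2.

### 3.1 Description of the algorithm

The algorithm receives an integer $\ell\ge1$, a rational $p\in(0,1)$, and a membership test for a family $\mathcal B\subseteq2^L$ that is closed under supersets. Let $D=\lceil\ell\log_2(1/p)\rceil$. By binary search, choose rationals $1=r_0>r_1>\dots>r_D=p$ with
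$$2^{-i}\le r_i^\ell<2^{1-i}.$$
We call $\mathrm{Visit}(L,0)$ and output all visited sets.

> **Algorithm 1.** $\mathrm{Visit}(F,i)$
> 1. If $F\notin\mathcal B$ or $i=D$, return.
> 2. Twice, independently: form $F'$ by keeping each element of $F$ with probability $r_{i+1}/r_i$, and call $\mathrm{Visit}(F',i+1)$.

**Lemma 9.** *Suppose that $\Pr[L_r\in\mathcal B]\le Br^\ell$ for all $r\in(0,1]$.*

1. *The expected number of visited sets is at most $1+4BD$.*
2. *The number $Z$ of sets visited at depth $D$ that belong to $\mathcal B$ satisfies $\mathbb EZ=2^D\Pr[L_p\in\mathcal B]$ and $\mathbb EZ^2\le(1+BD)\,\mathbb EZ$.*
3. *Let $p=1/(2m)$, and let $C\subseteq L$ have size $\ell$. With probability at least $1/(2D+2)$, the algorithm visits $C$ or visits a superset of $C$ that is not in $\mathcal B$.*

*Proof.* Generate sets at all nodes of the complete binary tree of depth $D$, ignoring the membership test. A set at depth $i$ is distributed as $L_{r_i}$. A node other than the root is visited exactly when the set of its parent is in $\mathcal B$. The expected number of sets in $\mathcal B$ at depth $i$ is at most $2^iBr_i^\ell\le2B$. This gives (1), and the formula for $\mathbb EZ$ is immediate.

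Fix a leaf, and condition on all sets on its path from the root. There are $2^{D-i-1}$ leaves whose paths leave this path at depth $i$. Each holds a subset of the set at depth $i$, sampled with probability $p/r_i$. Since $\mathcal B$ is closed under supersets, that subset lies in $\mathcal B$ with probability at most $B(p/r_i)^\ell\le B\,2^{i+1-D}$. Summing over $i<D$ proves (2).

For (3), apply (2) to the family of supersets of $C$, for which $B=1$ and $\mathbb EZ=2^Dp^\ell\ge1$. Some leaf contains $C$ with probability at least $(\mathbb EZ)^2/\mathbb EZ^2\ge1/(D+1)$. The leftmost such leaf is determined by the random choices for the elements of $C$. Given these choices, it contains no other element with probability at least $1-mp=1/2$. If it equals $C$, then either it is visited, or the last visited set on its path contains $C$ and is not in $\mathcal B$. ∎

*Proof of Theorem 1.* Let $\mathcal B$ be the family of $k$-cut-sets, and first test whether $\emptyset\in\mathcal B$. For each $\ell'=1,\dots,\ell$, run Algorithm 1 with $\ell'$ and $p=1/(2m)$ a total of $4D+4$ times. Abort a run after $(4D+4)(1+4BD)$ visits. Accept if a $k$-cut-set of size at most $\ell$ is visited.

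Suppose that $\ell'=\lambda(G)\le\ell$, and let $C$ be an optimum $k$-cut-set. Theorem 8 supplies the hypothesis of Lemma 9, and all supersets of $C$ are in $\mathcal B$. By Lemma 9 and Markov's inequality, one run visits $C$ with probability at least $1/(4D+4)$. So we accept with probability at least $1/2$. The total time is $B\cdot|G|^{O(1)}$. ∎

*Proof of Theorem 3.* Compute $\ell=\lambda(G)$ with high probability by Theorem 1. The cases $\ell\in\{0,\infty\}$ and $p\in\{0,1\}$ are trivial. Otherwise run Algorithm 1 with the given $p$. Since $u(G,p)\ge p^\ell$, we have $\mathbb EZ\ge1$. Hence $Z/2^D$ is an unbiased estimator of $u(G,p)$, and $\mathbb EZ^2\le(1+BD)(\mathbb EZ)^2$. By Chebyshev's inequality, it suffices to average $O(BD/\varepsilon^2)$ runs. Each makes $O(BD)$ visits in expectation. ∎

### 3.2 Analysis of the algorithm

For $0<p<1$ and $0\le y\le1$, define
$$\theta(p)=1-(1-p)^d,\qquad \kappa(p)=\frac{p\,\theta'(p)}{\theta(p)}=\frac{dp(1-p)^{d-1}}{\theta(p)},\qquad \eta(y)=(1-y)\Big(1-\frac y4\Big).$$
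We have $p\le\theta(p)\le dp$, and therefore $\kappa(p)\ge1-dp$.

**Transversals.** The first lemma does not involve graphs. When $g$ is an indicator function, it says that a random set in the support of $g$ has on average at least $\kappa(p)\ell$ elements whose removal takes it out of the support. The extra factor $1-y/4$ in $\eta$ will compensate for the fact that merging two components destroys both but lowers their number by only one.

**Lemma 10.** *Let $\mathcal H$ be a family of subsets of $L$, each of size at most $d$, with no transversal of size less than $\ell$. Let $g\colon2^L\to\mathbb R_{\ge0}$ vanish outside the transversals, and suppose that $g(F-c)\le g(F)$ whenever $g(F)>0$. Then for $F=L_p$,*
$$\mathbb E\Big[g(F)\sum_{c\in F}\eta\Big(\frac{g(F-c)}{g(F)}\Big)\Big]\ \ge\ \kappa(p)\,\ell\;\mathbb E\,g(F),$$
*where sets with $g(F)=0$ contribute zero.*

*Proof.* Write $\mu(F)=\Pr[L_p=F]$, and fix an order of $\mathcal H$. For a transversal $F$, define a random *walk on $F$* with $\ell$ steps. Step $i$ takes the first member $e_i$ of $\mathcal H$ that contains none of $c_1,\dots,c_{i-1}$, and picks $c_i$ uniformly from $e_i\cap F$. Such a member exists because $i-1<\ell$. The *type* of the step is $|e_i\cap F|\in[d]$.

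Let $P_j(F,c)$ be the probability that the walk on $F$ picks $c$ in a step of type $j$. No element is picked twice, so $\sum_jP_j(F,c)\le1$. Put $a_0=0$ and
$$a_j=\sum_F\mu(F)g(F)\sum_{c\in F}P_j(F,c),\qquad \rho_j=\frac p{1-p}\cdot\frac{d-j+1}{j}.$$
Then $\sum_ja_j=\ell\,\mathbb Eg$. We will find numbers $b_j\ge0$, whose sum is at most the left side of the lemma, such that
$$a_j\le\rho_ja_{j-1}+b_j\qquad(j\in[d]).\tag{3}$$

Consider a pair $(F,c)$ with $c\in F$ and $g(F)>0$. Let $F'=F-c$ and $y=g(F')/g(F)$. If $y=0$, charge its entire contribution to $a_j$ to $b_j$. The total charge over all $j$ is at most $\mu(F)g(F)=\mu(F)g(F)\eta(0)$.

If $y>0$, then $F'$ is a transversal. In the walk on $F'$, let $I$ be the set of steps $i$ with $c\in e_i$. For $i\in I$ put
$$j_i=|e_i\cap F|\ge2,\qquad \sigma_i=\prod_{h\in I,\ h<i}\Big(1-\frac1{j_h}\Big).$$
A sequence of choices $c_1,\dots,c_{i-1}\in F'$ determines the same sets $e_1,\dots,e_i$ in both walks. Its probability in the walk on $F$ is $\sigma_i$ times its probability in the walk on $F'$. So, with the expectation taken over the walk on $F'$,
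$$P_j(F,c)=\mathbb E\sum_{i\in I,\ j_i=j}\frac{\sigma_i}{j}.$$
We split this sum in two using $\sigma_i\le y+\sigma_i(1-y/\sigma_i)_+$.

The first part contributes to $a_j$ the amount
$$\frac p{1-p}\,\mu(F')g(F')\cdot\frac1j\,\mathbb E\,|\{i\in I:j_i=j\}|.$$
Every step counted here has type $j-1$ in the walk on $F'$. Such a step is counted for at most $d-j+1$ elements $c\in e_i\setminus F'$. Hence the first parts of all pairs sum to at most $\rho_ja_{j-1}$.

We charge the second part to $b_j$. The total charge over all $j$ is
$$\mu(F)g(F)\;\mathbb E\sum_{i\in I}\frac{\sigma_i}{j_i}\Big(1-\frac y{\sigma_i}\Big)_+.$$
The weights $\sigma_i/j_i$ are the successive decrements of a positive sequence that starts at $1$ and at most halves in each step. So they sum to at most $1$, and those with $\sigma_i>1/2$ sum to at most $3/4$. The factor $(1-y/\sigma_i)_+$ is always at most $1-y$. When $\sigma_i\le1/2$, it is at most $(1-2y)_+\le(1-y)^2$. The sum is therefore at most
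$$\tfrac34(1-y)+\tfrac14(1-y)^2=\eta(y).$$
This establishes (3).

Unrolling (3), and using that $\rho_j$ decreases with $j$, we get
$$\sum_ja_j\le\big(1+\rho_2+\rho_2\rho_3+\dots+\rho_2\cdots\rho_d\big)\sum_jb_j .$$
The numbers $\pi_j=\binom djp^j(1-p)^{d-j}$ satisfy $\pi_j/\pi_{j-1}=\rho_j$. So the bracket equals $(\pi_1+\dots+\pi_d)/\pi_1=1/\kappa(p)$. ∎

**Moments.** For an integer $\alpha\ge8$, put $\xi=0.9^\alpha$ and
$$w(F)=\begin{cases}\binom{N(F)}{k-1}&\text{if }N(F)\ge k,\\ 0&\text{otherwise,}\end{cases}\qquad M(G,p)=\mathbb E\,w(L_p)^\alpha .$$

**Lemma 11.** *If $G$ has overlap at most $d$ and $\lambda(G)\ge\ell$, then*
$$pM'(G,p)\ge(1-\xi)\,\kappa(p)\,\ell\,M(G,p).\tag{4}$$
*Consequently,*
$$u(G,p)\le M(G,p)\le n^{(k-1)\alpha}\,\theta(p)^{(1-\xi)\ell}.\tag{5}$$

*Proof.* A *frame* is a collection of $k-1$ disjoint nonempty vertex sets whose union is not $V$. A set $F$ *displays* a frame if each member of the frame is a component of $G-F$. Thus $F$ displays exactly $w(F)$ frames.

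For a frame $\mathcal S$, let $\mathcal H_{\mathcal S}$ consist of the sets $L(e)$ of all edges $e$ that leave a member of $\mathcal S$. Every transversal of $\mathcal H_{\mathcal S}$ is a $k$-cut-set, so it has at least $\ell$ elements. Let $g_{\mathcal S}(F)=w(F)^{\alpha-1}$ if $F$ displays $\mathcal S$, and let $g_{\mathcal S}(F)=0$ otherwise. Since $w$ is monotone, Lemma 10 applies to $\mathcal H_{\mathcal S}$ and $g_{\mathcal S}$. Also $\sum_{\mathcal S}g_{\mathcal S}=w^\alpha$.

Fix $F$ with $w(F)>0$ and a hedge $c\in F$. Write $w(F-c)=(1-x)w(F)$ and $y=(1-x)^{\alpha-1}$. Let $s$ be the fraction of the frames displayed by $F$ that are not displayed by $F-c$. Then
$$\sum_{\mathcal S}g_{\mathcal S}(F)\,\eta\Big(\frac{g_{\mathcal S}(F-c)}{g_{\mathcal S}(F)}\Big)=w(F)^\alpha\big(s+(1-s)\eta(y)\big).\tag{6}$$

We claim that $s\le2x$. Let $N=N(F)$ and $\Delta=N-N(F-c)$. At most $2\Delta$ components are involved in a merger when $c$ is restored. The function $t\mapsto\binom t{k-1}$, extended by zero to negative integers, is nondecreasing and convex. Hence
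$$s\,w(F)\le\binom N{k-1}-\binom{N-2\Delta}{k-1}\le2\left(\binom N{k-1}-\binom{N-\Delta}{k-1}\right)\le2x\,w(F).$$

Next we show that
$$(1-\xi)\big(s+(1-s)\eta(y)\big)\le1-(1-x)^\alpha.\tag{7}$$
If $x\ge1/10$, the left side is at most $1-\xi$ and the right side is at least $1-\xi$. Let $x\le1/10$. Then $1-y\ge1-(1-x)^7\ge5x$, by concavity and $0.9^7<1/2$. Since $1-\eta(y)=y\,(1+(1-y)/4)$, we obtain
$$(1-s)(1-\eta(y))\ge y\,(1-2x)\Big(1+\frac{5x}4\Big)\ge y\,(1-x)=(1-x)^\alpha .$$
This gives (7).

By (7), the quantity (6) multiplied by $1-\xi$ is at most $w(F)^\alpha-w(F-c)^\alpha$. Sum over $c\in F$ and take expectations. Identity (2), together with Lemma 10 summed over all frames, now gives (4).

Inequality (4) says that $M(G,p)/\theta(p)^{(1-\xi)\ell}$ is nondecreasing in $p$. At $p=1$ this ratio is at most $n^{(k-1)\alpha}$, which proves (5). ∎

**A maximum principle.** Bound (5) alone is too weak, because it loses a factor of about $p^{-\xi\ell}$ and the algorithm uses $p$ as small as $1/(2m)$. We now remove this loss. Take $\delta$ and $\alpha$ as in Theorem 8, so that $\alpha\ge8$ and $\xi\le e^{-\alpha/10}\le\delta^2$. Set
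$$p_0=\delta^2/d,\qquad \beta=1+3\delta,\qquad A=p_0^{-1-4\delta},\qquad \Phi(H)=M(H,p_0).$$
For $p\le p_0$ we have $(1-\xi)\kappa(p)\ge(1-\delta^2)^2\ge1-\delta$. So by (4), every minor $H$ of $G$ with finite $\lambda(H)$ satisfies
$$pM'(H,p)\ge(1-\delta)\,\lambda(H)\,M(H,p)\qquad(0<p\le p_0).\tag{8}$$

**Lemma 12.** *If $0\le\ell\le\lambda(G)$ and $0<p\le p_0^2$, then $u(G,p)\le\Phi(G)^\beta(Ap)^\ell$.*

*Proof.* If $\lambda(G)=\infty$, then $u(G,p)=0$, so assume that $\lambda(G)$ is finite. Fix $p_*\in(0,p_0^2]$. Maximize the ratio
$$\frac{u(H,p)}{\Phi(H)^\beta(Ap)^\ell}$$
over all minors $H$ of $G$, all integers $0\le\ell\le\lambda(H)<\infty$, and all $p\in[p_*,p_0^2]$. The maximum is attained, by compactness. Let $(H,\ell,p)$ be a maximizer with $p$ as large as possible. It suffices to show that its ratio is at most $1$.

*Case 1: $p=p_0^2$.* Let $\lambda=\lambda(H)$. Integrating (8) from $p_0^2$ to $p_0$, and using $\Phi(H)\ge p_0^\lambda$, we get
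$$u(H,p_0^2)\le M(H,p_0^2)\le\Phi(H)\,p_0^{(1-\delta)\lambda}\le\Phi(H)^\beta p_0^{(1-4\delta)\lambda}=\Phi(H)^\beta(Ap_0^2)^\lambda .$$
Since $Ap_0^2\le1$ and $\lambda\ge\ell$, the ratio is at most $1$.

*Case 2: $p<p_0^2$.* We derive a contradiction. We have $\ell\ge1$, because for $\ell=0$ the ratio is nondecreasing in $p$. For a hedge $c$ of $H$, put
$$y_c=\frac{\Phi(H/c)}{\Phi(H)}\in[0,1],\qquad z_c=\frac{p_0\,\Phi(H\setminus c)}{\Phi(H)}.$$
By (1), $z_c=1-(1-p_0)y_c$. Hence $z_c\le1$ and $z_c\le1-y_c+p_0$. Compare the maximizer with $(H/c,\ell,p)$ and with $(H\setminus c,\ell-1,p)$. This gives
$$u(H/c,p)\le y_c^\beta\,u(H,p),\qquad p\,u(H\setminus c,p)\le p_0^{\delta}\,z_c^\beta\,u(H,p).\tag{9}$$
(The first inequality is trivial if $\lambda(H/c)=\infty$.)

We first show that every hedge has small influence $1-y_c$. Applying (1) to $u$ and using (9), we get $1\le p_0^\delta z_c+y_c$. Since $p_0^{-\delta}\ge e^\delta\ge1+\delta$, it follows that
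$$(1+\delta)(1-y_c)\le z_c\le1-y_c+p_0 .$$
So $1-y_c\le p_0/\delta\le\delta$. By convexity of $y\mapsto y^\beta$ and $\beta\le2$,
$$1-y_c^\beta\ge\beta\,y_c^{\beta-1}(1-y_c)\ge\beta(1-\delta)(1-y_c).$$

On the other hand, the total influence is large. By (2), and by (8) at $p_0$, we have $\sum_c(1-y_c)\ge(1-\delta)\ell$. Using (2) for $u$ together with (9), we conclude that
$$\frac{p\,u'(H,p)}{u(H,p)}\ge\sum_c\big(1-y_c^\beta\big)\ge(1+3\delta)(1-\delta)^2\ell>\ell ,$$
where the last step uses $\delta\le1/5$. So increasing $p$ slightly increases the ratio, a contradiction. ∎

*Proof of Theorem 8.* Suppose first that $p\le p_0^2$. By (5) and $\theta(p_0)\le\delta^2$, we have $\Phi(G)\le n^{k\alpha}\delta^{2(1-\delta^2)\ell}$. Lemma 12 gives
$$u(G,p)\le n^{2k\alpha}\Big(\delta^{2(1-\delta^2)(1+3\delta)}\,(d/\delta^2)^{1+4\delta}\,p\Big)^\ell .$$
The total exponent of $\delta$ in the bracket is $-2(\delta+\delta^2+3\delta^3)\ge-4\delta$. Hence $u(G,p)\le Bp^\ell$.

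If $p>p_0^2$, then $\theta(p)^{-\xi}\le p_0^{-2\delta^2}\le(d/\delta)^{4\delta}$. Now (5) and $\theta(p)\le dp$ give the same bound. ∎

## 4 Vertex hedges

Deleting vertices is not a monotone operation, since it can remove an entire component. We restore monotonicity by first protecting a dominating set.

*Proof of Theorem 4.* Let $L$ be the set of colors, and let $\chi(v)$ be the color of $v$. Contract every edge whose ends have the same color. This does not change the number of components left by any set of colors. We try all budgets in increasing order and abort long runs, as in the proof of Theorem 1. So we may assume that an optimum solution $C$ has exactly $\ell\ge1$ colors. If $|L|\le\ell+1$, we try all sets of size $\ell$.

Otherwise, let $\Gamma(v)$ be the set of colors on the closed neighborhood of $v$. Then $|\Gamma(v)|\ge\ell+1$. Indeed, if $|\Gamma(v)|\le\ell$, deleting the colors $\Gamma(v)-\chi(v)$ isolates $v$ and spares a vertex of another color, which contradicts the optimality of $C$.

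Let $\mathcal B$ consist of the sets of colors that contain some $\Gamma(v)$. Then $\Pr[L_r\in\mathcal B]\le nr^\ell$ and $C\notin\mathcal B$. By Lemma 9, polynomially many runs of Algorithm 1 produce a list of polynomial size that, with high probability, includes a set $F\supseteq C$ with $F\notin\mathcal B$.

For each listed $F\notin\mathcal B$, the set $W=\{v:\chi(v)\notin F\}$ is dominating. Let $\pi(v)=v$ for $v\in W$, and let $\pi(v)$ be a neighbor of $v$ in $W$ otherwise. Build a hedge graph $G_F$ with vertex set $W$ and hedge set $F$. For every edge $uv$ of $G$, it has an edge $\pi(u)\pi(v)$ that lies in the hedges $\{\chi(u),\chi(v)\}\cap F$.

Let $C'\subseteq F$. Deleting the colors $C'$ from $G$ and then contracting every remaining vertex $v$ into $\pi(v)$ yields $G_F-C'$, up to loops. So $C'$ is a solution for $G$ if and only if it is a $2$-cut-set of $G_F$. As $G_F$ has overlap at most $2$, it remains to apply Theorem 1 to each $G_F$. ∎

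## 5 Derandomization

*Proof of Theorem 5.* Let $k=2$. We list all $2$-cut-sets of size $\ell$ under the promise $\lambda(G)\ge\ell$, and call this procedure for increasing $\ell$. The case $\ell=0$ is trivial. Contract all edges that lie in no hedge, and let $n$ be the number of remaining vertices. Put
$$t=(8d)^\ell,\qquad s=d\,(8d)^{32},\qquad p=1/s.$$
If $n\le t$, try every bipartition of the vertices. For each, list the transversals of size $\ell$ of the sets $L(e)$ of crossing edges, by the standard search tree of depth $\ell$. From now on, $n>t$.

*Local searches.* Given $F\subseteq L$ and a vertex $v$, grow a set $S$ from $\{v\}$ by at most $2t$ *probes*. A probe takes the first edge leaving $S$ that lies in no hedge already known to be in $F$, and asks which of its hedges are in $F$. If none is, its other end joins $S$. Stop when $|S|=t$ or no such edge exists. Let $Y_v(F)=0$ if $|S|$ reaches $t$, and $Y_v(F)=1$ otherwise. With $Y=\sum_vY_v$, we have
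$$N(F)\le n/t+Y(F).$$
The search is a decision tree of depth at most $2td$. So $Y_v$ depends only on a set $K_v$ of at most $b=2^{2td}$ hedges, which we can compute.

Suppose that $F$ contains each hedge independently with probability at most $p$. If a search runs out of edges, it has found a component with fewer than $t$ vertices. This happens for at most $t\,w(F)$ vertices. By (5) with $\alpha=8$ and Jensen's inequality, $\mathbb E\,w(F)\le n(dp)^{\ell/16}=n/t^2$. If a search runs out of probes, at least $t$ of them failed, which has probability at most $2^{2t}(dp)^t\le1/t$. Hence $\mathbb E\,Y(F)\le2n/t$.

*Frequent hedges.* Let $\gamma=1/\big(b\,t^2\binom{s\ell}\ell\big)$, and let $X$ be the set of hedges that belong to at least $\gamma n$ of the sets $K_v$. Then $|X|\le b/\gamma$. We find the solutions that meet $X$ by recursing on $(G\setminus c,\ell-1)$ for each $c\in X$.

*The other hedges.* Consider a uniformly random map $h\colon L\setminus X\to[s\ell]$. For each $\ell$-element set $J\subseteq[s\ell]$, put $F_J=h^{-1}(J)$. The mean $\nu$ of $Y(F_J)$ is at most $2n/t$. For each $v$, at most $b\gamma n$ of the sets $K_{v'}$ meet $K_v\setminus X$, so $Y(F_J)$ has variance at most $b\gamma n^2$. Therefore
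$$\mathbb E\sum_J\big(Y(F_J)-\nu\big)^2\le n^2/t^2 .$$
After expanding the squares, each term depends on at most $2b$ values of $h$. So the method of conditional expectations finds, in time $f(\ell,d)|G|^{O(1)}$, a map $h$ for which the sum is at most $n^2/t^2$. For this map, $N(F_J)\le4n/t$ for every $J$.

Every solution that avoids $X$ is contained in some $F_J$. For each $J$, protect all hedges outside $F_J$ and recurse with the same $\ell$. The promise is preserved, and after the contraction step the instance has $N(F_J)\le4n/t$ vertices.

The recursion has polynomial depth, and its number of leaves satisfies
$$T(\ell,n)\le\frac b\gamma\,T(\ell-1,n)+\binom{s\ell}\ell\,T(\ell,4n/t).$$
Since $\binom{s\ell}\ell\le(es)^\ell\le(2d)^{99\ell}\le\frac12(t/4)^{100}$, induction gives $T(\ell,n)\le f(\ell,d)\,n^{100}$ for a computable $f$. ∎

## 6 Hardness

The reduction combines the standard simulation of a branching program by undirected connectivity with the variable grouping of Lokshtanov, Marx, and Saurabh [LMS18].

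*Proof of Theorem 6.* Choose a constant $s$ with $(d-\varepsilon)^s<d^s/2$, and let $t=\lfloor s\log_2d\rfloor$. Then $(d-\varepsilon)^s<2^t\le d^s$. Let $\varphi$ be a CNF formula with $\nu$ variables. Using a surjection $[d]^s\to\{0,1\}^t$, encode each block of $t$ Boolean variables by $s$ variables with values in $[d]$. This gives variables $x_1,\dots,x_\ell$, where $\ell=s\lceil\nu/t\rceil$.

Build a branching program that evaluates $\varphi$ one literal at a time, reading the $s$ relevant variables for each literal. It is an acyclic digraph of size $O(d^s|\varphi|)$ with a start node, an accepting sink, and a rejecting sink. Every node other than a sink reads one variable $x_i$ and has one outgoing arc for each value $a\in[d]$.

The hedge graph $G$ has the nodes as vertices and the pairs $(i,a)\in[\ell]\times[d]$ as hedges.

- The arc for $x_i=a$ becomes an edge that lies in the hedges $(i,b)$ with $b\ne a$.
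- The start node is identified with the accepting sink.
- For each $i\in[\ell]$, we add a path through all vertices, whose edges lie in all of $(i,1),\dots,(i,d)$.

The overlap is $d$. Because of the paths, a solution of size at most $\ell$ has the form $\{(i,x_i):i\in[\ell]\}$ for an assignment $x$. Deleting such a set leaves exactly the arcs selected by $x$. Before the identification, these arcs form a spanning forest with two trees, one for each sink. The identification joins the two trees exactly when $x$ is rejected. Thus $G$ has a solution of size at most $\ell$ if and only if $\varphi$ is satisfiable.

An algorithm with running time $(d-\varepsilon)^\ell|G|^{O(1)}$ would therefore decide satisfiability in time $c^\nu|\varphi|^{O(1)}$, where $c=(d-\varepsilon)^{s/t}<2$. This contradicts the hypothesis.

For Vertex Hedge Cut, take the instance with $d=2$. Replace each vertex $v$ by a clique $Q_v$ on $\ell+1$ vertices, all with new and distinct colors. Replace each edge $uv$ with $L(uv)=\{a,b\}$, where possibly $a=b$, by two adjacent vertices of colors $a$ and $b$. Join the first to all of $Q_u$ and the second to all of $Q_v$. After deleting a set $F$ of at most $\ell$ colors, every $Q_v$ is still nonempty. The components then correspond to those of $G-(F\cap L)$, so the two instances are equivalent. ∎

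## 7 Conclusion

We showed that Hedge Cut remains fixed-parameter tractable when hedges overlap, and that the overlap is the optimal base of the exponent. The reduction in Section 6 is polynomial, so the problem is NP-hard for every $d\ge2$. For these $d$, the gluing composition observed in [FGK+25] therefore excludes a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [BDFH09, FS11].

Three questions remain. Can the running time of Theorem 1 be achieved deterministically? Does Theorem 4 extend to $k$ components with a factor $n^{O(k)}$? Finally, disjoint hedges admit a polynomial-time approximation scheme [GKP17], whereas overlap two already contains Vertex Cover. Is there a polynomial-time constant-factor approximation for every fixed overlap?

## References

- [BDFH09] H. L. Bodlaender, R. G. Downey, M. R. Fellows, D. Hermelin. On problems without polynomial kernels. *J. Comput. Syst. Sci.* 75(8), 2009.
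- [CCWZ25] K. Chandrasekaran, C. Chekuri, W. Wang, W. Zhu. Hedgegraph polymatroids. arXiv:2510.25043, 2025.
- [CDP+07] D. Coudert, P. Datta, S. Pérennes, H. Rivano, M.-E. Voge. Shared risk resource group: complexity and approximability issues. *Parallel Process. Lett.* 17(2), 2007.
- [CGG+17] K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, F. Kuhn. Tight bounds on vertex connectivity under sampling. *ACM Trans. Algorithms* 13(2), 2017.
- [CGK14] K. Censor-Hillel, M. Ghaffari, F. Kuhn. A new perspective on vertex connectivity. SODA 2014.
- [CLP24] R. Cen, J. Li, D. Panigrahi. Hypergraph unreliability in quasi-polynomial time. STOC 2024.
- [CPRV16] D. Coudert, S. Pérennes, H. Rivano, M.-E. Voge. Combinatorial optimization in networks with shared risk link groups. *Discret. Math. Theor. Comput. Sci.* 18(3), 2016.
- [CXY21] K. Chandrasekaran, C. Xu, X. Yu. Hypergraph $k$-cut in randomized polynomial time. *Math. Program.* 186, 2021.
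- [Far06] A. Faragó. A graph theoretic model for complex network failure scenarios. INFORMS Telecommunications Conference, 2006.
- [FGK10] M. R. Fellows, J. Guo, I. A. Kanj. The parameterized complexity of some minimum label problems. *J. Comput. Syst. Sci.* 76(8), 2010.
- [FGK+25] F. V. Fomin, P. A. Golovach, T. Korhonen, D. Lokshtanov, S. Saurabh. Fixed-parameter tractability of hedge cut. SODA 2025. arXiv:2410.17641.
- [FS11] L. Fortnow, R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *J. Comput. Syst. Sci.* 77(1), 2011.
- [GKP17] M. Ghaffari, D. R. Karger, D. Panigrahi. Random contractions and sampling for hypergraph and hedge connectivity. SODA 2017.
- [JLM+23] L. Jaffke, P. T. Lima, T. Masařík, M. Pilipczuk, U. S. Souza. A tight quasi-polynomial bound for global label min-cut. SODA 2023.
- [Kar17] D. R. Karger. Faster (and still pretty simple) unbiased estimators for network (un)reliability. FOCS 2017.
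- [KS96] D. R. Karger, C. Stein. A new approach to the minimum cut problem. *J. ACM* 43(4), 1996.
- [LMS18] D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms* 14(2), 2018.
- [LP72] M. V. Lomonosov, V. P. Polesskii. Lower bound of network reliability. *Probl. Inf. Transm.* 8(2), 1972.
- [WW26] Y. Wang, W. Wang. Minimum label $k$-cut on planar graphs: complexity and color structure. arXiv:2610.40575, 2026.
- [XF19] R. Xu, A. Faragó. The landscape of minimum label cut (hedge connectivity) problem. arXiv:1908.06541, 2019.
- [Zhe26] Z. Zheng. A fully polynomial randomized approximation scheme for hypergraph unreliability. arXiv:2610.41714, 2026.
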